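\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainquestions}{Main Questions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dep}{depth}

\title{Substitutes Are Far from Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gross substitutes are the real-valued counterpart of matroids, and it is an old problem whether they can be built from matroid rank functions. Balkanski and Paes Leme found a gross substitutes function that is not a positive linear combination of matroid rank functions. We strengthen their theorem in two directions.

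First, there are gross substitutes on $n$ items that such combinations approximate only within a factor of $\Omega(\log n/(\log\log n)^5)$. This rules out a constant factor in a problem of Dobzinski, Feige, Feldman and Paes Leme. Second, some gross substitutes stay out of reach when tree-concordant sums, convolutions and endowments may be nested in any order and to any depth. This remains true if we may also start from all gross substitutes on a bounded number of items. In both examples, the value of a bundle is the logarithm of the order of the group it generates.
\end{abstract}

\section{Introduction}

Kelso and Crawford \cite{KC} introduced gross substitutes (GS) as a condition under which markets with indivisible goods have equilibrium prices. The same functions are the $M^\natural$-concave functions of discrete convex analysis \cite{MS,FY}, and their restrictions to sets of a fixed size are valuated matroids in the sense of Dress and Wenzel \cite{DW}. The class has many characterizations, but none of them says how to produce its members.

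\paragraph{The construction problem.}
One would like to generate all of GS from simple functions by operations that preserve the class. Two kinds of operations have been studied.

The first kind is convolution and endowment. Hatfield and Milgrom \cite{HM} asked whether these generate GS from unit-demand valuations. Ostrovsky and Paes Leme \cite{OPL} showed that they do not, and conjectured that weighted matroid rank functions are a rich enough starting point. Tran \cite{Tran} showed that convolution alone is insufficient. Husi\'c, Loho, Smith and V\'egh \cite{HLSV} then refuted the conjecture.

The second kind is addition. Shioura \cite{Shioura} identified a large family of sums of matroid rank functions that are GS; see \cite{Vad} for recent work on such sums. Balkanski and Paes Leme \cite{BPL} showed that the sum of two GS functions is GS exactly when the two are \emph{tree-concordant}. Their main theorem gives a GS function on five items that is not a positive linear combination of matroid rank functions, even up to an affine transformation.

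Each of these two negative results concerns only one kind of operation. For instance, the counterexamples of \cite{HLSV} are positive combinations of rank functions of sparse paving matroids. Balkanski and Paes Leme close their paper by listing both kinds of operations and asking whether some collection of operations generates GS.

\paragraph{Approximation by matroids.}
Following \cite{DFFP}, we call any nonnegative combination of matroid rank functions a \emph{matroid rank sum}. A counterexample on five items leaves open the possibility that every GS valuation is close to such a sum. Dobzinski, Feige, Feldman and Paes Leme \cite{DFFP} proved that GS functions approximate matroid rank sums only within a factor of $\Omega(\log n/\log\log n)$. They posed the opposite direction as an open problem, both for GS and for general submodular valuations. We know of no earlier lower bound that grows with $n$.

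\paragraph{Our results.}
Our main result (Theorem~\ref{thm:approx}) is that matroid rank sums cannot approximate GS valuations within a factor better than
\[
\Omega\!\left(\frac{\log n}{(\log\log n)^5}\right).
\]
We do not determine the optimal factor. The best upper bound we know is $O(\sqrt n\log n)$.

Our second result (Theorem~\ref{thm:construct}) gives a negative answer to the construction problem for all the operations above taken together. An explicit GS function on $4096$ items cannot be obtained from matroid rank functions by any sequence of these operations. It is not even a positive linear combination of functions that can. This implies both the main conclusion of \cite{BPL} and the failure of the conjecture refuted in \cite{HLSV}. We also show that no base class with a bounded number of distinct second derivatives suffices.

Both examples come from vectors over $\Z/2^N$, so they are realizable matroids over a ring in the sense of Fink and Moci \cite{FM}. For the first result, we prove that a low-rank matroid on the plane $(\Z/2^N)^2$ can rarely separate a line from the points near it. The proof uses a recursion in the style of the Sauer--Shelah lemma \cite{Sauer}. We then amplify the loss with low-degree polynomials, as in Reed--Muller codes. For the second result, we find a configuration of values that no operation can create. Its rigidity is akin to that of finite projective planes in \cite{DW}. The reduction of convolution to an operation on two items is in the spirit of \cite{HLSV,DFFP}.

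\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation and introduces group valuations. Section~\ref{sec:questions} states the two questions precisely. Section~\ref{sec:approx} proves the approximation lower bound, and Section~\ref{sec:construct} proves the result on constructions. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Set functions.}
We consider real functions on the subsets of a finite set of items. We write $S+i$ for $S\cup\{i\}$ and $u(i\mid S)=u(S+i)-u(S)$. For distinct $i,j\notin S$, let
\[
\Delta^S_{ij}(u)=u(S+i)+u(S+j)-u(S+i+j)-u(S)
\]
be the negated second derivative. A function is \emph{additive} if it has the form $\sum_{i\in S}p_i$. An \emph{affine transformation} adds a constant and an additive function. A \emph{dummy item} is one whose marginal value is always zero. Logarithms are in base $2$.

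\subsection{Substitutability}

A function $u$ is GS if and only if
\begin{equation}\label{eq:gs}
\Delta^S_{ij}\ge 0\qquad\text{and}\qquad \Delta^S_{ij}\ge\min(\Delta^S_{ik},\Delta^S_{jk})
\end{equation}
for all $S$ and all distinct $i,j,k\notin S$ \cite{RGP}. Monotonicity is not required. We use the following standard consequence \cite{Murota}. If $u$ is GS and $a,b,c,d\notin S$ are distinct, then the maximum of
\begin{equation}\label{eq:three}
u(S+ab)+u(S+cd),\qquad u(S+ac)+u(S+bd),\qquad u(S+ad)+u(S+bc)
\end{equation}
is attained at least twice.

\subsection{Matroids}

Matroids may have loops and parallel elements. We write $r$ for the rank function and $\cl$ for the closure. Rank functions are GS, with $\Delta^S_{ij}\in\{0,1\}$.

For monotone functions, affine transformations add nothing to matroid rank sums. Indeed, suppose $g=\sum_j\alpha_jr_j+\sum_{i\in S}p_i$ is monotone, where $\alpha_j\ge0$. We may move all coloops into the additive part. Then $p_i$ is the marginal value of $i$ given all the other items, so $p_i\ge0$ and $g$ is a matroid rank sum.

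\subsection{Group valuations}

Let $\Gamma$ be a finite abelian group whose order is a power of $2$, and label each item by an element of $\Gamma$. The associated \emph{group valuation} is
\[
v(S)=\log|\langle S\rangle|,
\]
where $\langle S\rangle$ is the subgroup generated by the labels of $S$. It is monotone and vanishes on $\emptyset$. The following is a form of an observation in \cite{FM}.

\begin{lemma}\label{lem:group}
Group valuations are GS.
\end{lemma}
\begin{proof}
Let $Z_i$ be the cyclic subgroup of $\Gamma/\langle S\rangle$ generated by the label of $i$. Then $\Delta^S_{ij}=\log|Z_i\cap Z_j|\ge0$. The subgroups of $Z_k$ form a chain. So one of $Z_i\cap Z_k$ and $Z_j\cap Z_k$ is contained in the other, and therefore in $Z_i\cap Z_j$. This gives \eqref{eq:gs}.
\end{proof}

For $x\in\Z/2^N$, let $\val(x)$ be the largest $s\le N$ such that $2^s$ divides $x$. If two elements have the same valuation $s<N$, then their sum and their difference have valuation greater than $s$.

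\section{What can be built from matroids?}\label{sec:questions}

The following operations preserve GS \cite{Murota,HM,BPL}. Here $I$ is the set of items.
\begin{itemize}
\item \textbf{Elementary operations.} These are renaming items, adding dummy items, multiplying by a positive number, and affine transformations.
\item \textbf{Restriction and endowment.} For $W\subseteq I$, pass to $S\mapsto u(S)$ or to $S\mapsto u(S\cup W)-u(W)$ on the subsets of $I\setminus W$.
\item \textbf{Complementation.} Pass to $S\mapsto u(I\setminus S)$.
\item \textbf{Convolution.} Form $(u*w)(S)=\max_{T\subseteq S}\,[u(T)+w(S\setminus T)]$.
\item \textbf{Tree-concordant sum.} Form $u+w$, provided that this sum of two GS functions is GS.
\end{itemize}
A function is \emph{constructible} from a base class if finitely many of these operations produce it from members of that class. Shioura's sums, weighted matroid rank functions and all the valuations considered in \cite{HM,OPL} are constructible from matroid rank functions.

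We say that $g$ \emph{approximates $v$ within $\rho$} if $g(S)\le v(S)\le\rho\,g(S)$ for all $S$.

\begin{mainquestions}
Is every monotone GS function with $v(\emptyset)=0$ approximated within an absolute constant by a matroid rank sum? Is every GS function a positive linear combination of functions constructible from matroid rank functions?
\end{mainquestions}

\subsection{Unrestricted sums}

In a construction, every intermediate sum has to be GS. The next observation shows that this requirement matters. We do not use it later.

\begin{proposition}\label{prop:free}
Every GS function is obtained from a matroid rank sum that is GS by affine transformations, one convolution with an additive function, and one endowment.
\end{proposition}
\begin{proof}
Let $u$ be GS on a set $I$ of $n$ items. Add a set $D$ of $n$ new items and put
\[
\hat u(S)=u(S\cap I)+M\left(3\cdot 2^{n-2}|S|-2^{|S|}\right).
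\]
The second term raises every $\Delta^S_{ij}$ by $M2^{|S|}$, so $\hat u$ is GS for $M\ge0$. Expand $\hat u$ in the basis of functions $\one[T\subseteq S]$. Since $2^{|S|}=\sum_T\one[T\subseteq S]$, all coefficients with $|T|\ge2$ are negative when $M$ is large. Each $|S|-\one[T\subseteq S]$ is a matroid rank function, so $\hat u$ is an affine transformation of a matroid rank sum.

The second term of $\hat u$ is maximized at $|S|=n$. Hence, for $S\subseteq I$, the maximum of $\hat u(S\cup T)$ over $T\subseteq D$ equals $u(S)$ plus a constant. To compute this maximum, convolve with an additive function that is zero on $D$ and very negative on $I$, and then endow $D$.
\end{proof}

\section{GS is far from the cone of matroids}\label{sec:approx}

We exhibit a GS function together with two distributions over bundles, which we call planes and cubes. The function values a cube far more than a plane (Section~\ref{sec:function}). In contrast, every matroid gives them comparable average rank (Section~\ref{sec:inequality}). The heart of the argument is a statement about matroids on a single plane (Section~\ref{sec:tubes}).

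\subsection{The GS function}\label{sec:function}

Fix $d\ge2$, and let $N=d2^d$ and $R=\Z/2^N$. The items are the points of $R^d$. Label the point $x$ by the vector of its multilinear monomials,
\[
\Big(\prod_{i\in A}x_i\Big)_{A\subseteq[d]}\in R^{2^d},
\]
and let $v$ be the resulting group valuation. Put $h=2^d$. A \emph{plane} is a set $P=\{z+xu+yw: x,y\in R\}$ with $z,u,w\in R^d$. The \emph{cube} at $b\in R^d$ is $B(b)=b+2^h\{0,1\}^d$.

\begin{lemma}\label{lem:values}
Every plane has $v(P)\le\binom{d+2}{2}N$, and every cube has $v(B(b))\ge 2^{d-1}N$.
\end{lemma}
\begin{proof}
The label of $z+xu+yw$ is a polynomial of degree at most $d$ in $x$ and $y$ with vector coefficients. These $\binom{d+2}{2}$ coefficients generate a subgroup that contains $\langle P\rangle$, and each has order at most $2^N$.

For the cube, consider the endomorphism of $R^{2^d}$ that sends the label of each $x$ to $(\prod_{i\in A}(x_i-b_i))_A$. It sends the label of $b+2^h\one_{A'}$ to $(2^{h|A|}\one[A\subseteq A'])_A$. By M\"obius inversion, these vectors generate $\bigoplus_A2^{h|A|}R$. Hence
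\[
v(B(b))\ge\sum_{A\subseteq[d]}(N-h|A|)=2^{d-1}N.\qedhere
\]
\end{proof}

\subsection{Lines span their tubes}\label{sec:tubes}

In this subsection $N\ge1$ and $h$ are arbitrary, $R=\Z/2^N$, and $q=4(N+1)$. Fix a matroid of rank $k$ on $R^2$. A \emph{line} is a set $L=\{(x,ax+c):x\in R\}$, and a random line has uniform slope $a$ and intercept $c$. For $0\le h\le N$, the \emph{tube} around $L$ is
\[
L^h=\{(x,y):\val(y-ax-c)\ge h\}.
\]
Let $e_h(L)$ be the fraction of $L^h$ that lies outside $\cl(L)$. Since $L^N=L$, we have $e_N(L)=0$. We will show that $e_h$ is typically not much larger than $e_{h+1}$.

Fix $h<N$. For each $x\in R$, the sets $L^h\setminus L^{h+1}$ and $L^{h+1}$ both have $2^{N-h-1}$ points with first coordinate $x$. Let $\mu_L(x)$ and $\nu_L(x)$ be the respective fractions of these points that lie outside $\cl(L)$, and put
\[
f_L=\mu_L-(1+1/N)\,\nu_L .
\]
We extend these functions to subsets of $R$ by summation. The average of $f_L$ is
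\[
\delta(L)=2e_h(L)-(2+1/N)\,e_{h+1}(L).
\]
Let $J_s(x)=\{x':\val(x'-x)=s\}$. A scale $s\in\{0,\dots,h\}$ is \emph{good} for $(L,x)$ if $f_L(J_s(x))>0$. Let $\beta(L,x)$ be the number of scales that are not good. The next two lemmas bound the average of $4^{-\beta}$ from below and from above.

\begin{lemma}\label{lem:lower}
For every line $L$ and uniform $x\in R$, we have $\Ex_x\,4^{-\beta(L,x)}\ge\max(\delta(L),0)^3$.
\end{lemma}
\begin{proof}
Assume $\delta(L)>0$. The cosets of $2^sR$ for $0\le s\le h+1$ form a binary tree with root $R$. The children of $x+2^sR$ are $x+2^{s+1}R$ and $J_s(x)$. Call a node \emph{alive} if $f_L$ is positive on it and on all its ancestors. Every alive node other than a leaf has an alive child.

Let $\Lambda$ be the union of the alive leaves. Its complement is a disjoint union of nodes with $f_L\le0$. Since $f_L\le1$ pointwise, we get $|\Lambda|\ge f_L(\Lambda)\ge2^N\delta(L)$.

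Walk down from the root, always moving to a uniformly random alive child. For $x\in\Lambda$, the step towards $x$ is forced at every scale that is not good. So the walk ends in the leaf containing $x$ with probability at least $2^{\beta(L,x)-(h+1)}$. These probabilities sum to at most one, which gives $\Ex_x[\one_\Lambda2^\beta]\le1$. By H\"older's inequality,
\[
\delta(L)\le\Ex_x[\one_\Lambda]\le\big(\Ex_x[\one_\Lambda2^\beta]\big)^{2/3}\big(\Ex_x\,4^{-\beta}\big)^{1/3}\le\big(\Ex_x\,4^{-\beta}\big)^{1/3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
For every point $(x_0,y_0)$ and a uniformly random line $L$ through it,
\[
\Ex_L\,4^{-\beta(L,x_0)}\le(3/4)^{h+1}q^k .
\]
\end{lemma}
\begin{proof}
For $0\le\sigma\le h+1$, let $\beta_\sigma(L)$ count the scales $s\le h-\sigma$ that are not good for $(L,x_0)$. For a family $\A$ of lines through the point, put
\[
W_\sigma(\A)=\sum_{L\in\A}4^{-\beta_\sigma(L)},\qquad \kappa(\A)=k-r\Big(\bigcap_{L\in\A}\cl(L)\Big).
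\]
Note that $\kappa$ does not increase when we pass to a subfamily. We claim that if all slopes in $\A$ are congruent modulo $2^\sigma$, then
\begin{equation}\label{eq:claim}
W_\sigma(\A)\le2^{N-h-1}(3/2)^{h+1-\sigma}q^{\kappa(\A)}.
\end{equation}
The lemma is the case $\sigma=0$, divided by the number $2^N$ of lines through the point. We use downward induction on $\sigma$. For $\sigma=h+1$, the claim holds because $|\A|\le2^{N-h-1}$.

Let $\sigma\le h$, and put $s=h-\sigma$, $J=J_s(x_0)$ and $M=2^{N-h-1}(3/2)^{h-\sigma}q^{\kappa(\A)}$. Split $\A$ into $\A_0$ and $\A_1$ according to the slope modulo $2^{\sigma+1}$. Let $\G\subseteq\A$ consist of the lines for which $s$ is good. If $\G\neq\emptyset$, choose $L\in\G$ maximizing $\mu_L(J)$, and name the two parts so that $L\in\A_0$. By induction,
\[
W_\sigma(\A)\le W_{\sigma+1}(\A_0)+\tfrac14W_{\sigma+1}(\A_1)+W_{\sigma+1}(\G\cap\A_1)\le\tfrac54M+W_{\sigma+1}(\G\cap\A_1).
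\]
It remains to bound the last term by $M/4$. We may assume that $\G\cap\A_1\ne\emptyset$.

Let $Y$ be the set of points of $L^h\setminus L^{h+1}$ that have first coordinate in $J$ and lie outside $\cl(L)$. It is nonempty because $s$ is good for $L$. Take any $L'\in\G\cap\A_1$. The slopes of $L$ and $L'$ differ by an element of valuation $\sigma$. So above any $x\in J$, the two lines differ by an element of valuation $\sigma+s=h$. It follows that $Y\subseteq(L')^{h+1}$. Moreover,
\[
\nu_{L'}(J)\le\frac{N}{N+1}\,\mu_{L'}(J)\le\frac{N}{N+1}\,\mu_L(J),
\]
so $\cl(L')$ contains at least a $1/(N+1)$ fraction of $Y$.

By averaging, there is $b\in Y$ such that the family $\A'=\{L'\in\G\cap\A_1:b\in\cl(L')\}$ satisfies
\[
W_{\sigma+1}(\G\cap\A_1)\le(N+1)\,W_{\sigma+1}(\A').
\]
The flat $\bigcap_{L'\in\A'}\cl(L')$ contains $b$. The smaller flat defined by $\A$ does not, since $b\notin\cl(L)$. Hence $\kappa(\A')\le\kappa(\A)-1$, and induction gives $W_{\sigma+1}(\A')\le M/q$. As $(N+1)/q=1/4$, this proves \eqref{eq:claim}.
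\end{proof}

\begin{lemma}\label{lem:tube}
For $1\le h\le N$ and a random line $L$, we have $\Ex\,e_h(L)\le24\,k\log q/h$.
\end{lemma}
\begin{proof}
Write $\bar e_h=\Ex\,e_h(L)$ and $\theta=(3/4)^{1/3}$. Choosing a random line and a random $x$ is the same as choosing a random point and a random line through it. So for every $h<N$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} and Jensen's inequality give $\Ex\,\delta(L)\le q^{k/3}\theta^{h+1}$. Equivalently,
\[
\bar e_h\le\Big(1+\frac1{2N}\Big)\bar e_{h+1}+\frac12q^{k/3}\theta^{h+1}.
\]
Starting from $\bar e_N=0$, we obtain
\[
\bar e_h\le\frac{\sqrt e}{2}\cdot\frac{\theta}{1-\theta}\,q^{k/3}\theta^h\le9\,q^{k/3}\theta^h.
\]
If $k=0$, then $\bar e_h=0$. If $k\log q>h/5$, the bound in the lemma exceeds $1$. In the remaining case, $\bar e_h\le9\cdot2^{-h/15}\le72/h$, which suffices because $k\log q\ge3$.
\end{proof}

\subsection{An inequality for matroids}\label{sec:inequality}

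We return to the parameters of Section~\ref{sec:function}, keeping $q=4(N+1)$. Let $P$ be the plane given by independent uniform $z,u,w\in R^d$, and let $b\in R^d$ be uniform.

\begin{lemma}\label{lem:ineq}
Every matroid on $R^d$ satisfies $\Ex\,r(B(b))\le(1+48\log q)\,\Ex\,r(P)$.
\end{lemma}
\begin{proof}
Pulling the matroid back along $(x,y)\mapsto z+xu+yw$ gives a matroid of rank $r(P)$ on $R^2$. Choose $a,c,x,t\in R$ independently and uniformly, and put
\[
z'=z+cw,\qquad u'=u+aw,\qquad L=z'+Ru',\qquad b'=z'+xu'+2^htw .
\]
Then $L$ is the image of a random line, and $b'$ is the image of a uniform point in its tube. By Lemma~\ref{lem:tube},
\[
\Pr[b'\notin\cl(L)]\le24\log q\cdot\Ex\,r(P)/h .
\]
Now condition on $t$ being odd. This at most doubles the probability and does not change the distribution of $P$. After conditioning, $z'$, $u'$, $x$ and $tw$ are independent and uniform. Thus $b'$ is uniform, and $(L,b'+2^h\varepsilon)$ has the same distribution as $(L,b')$ for every $\varepsilon\in\{0,1\}^d$. Since $L\subseteq P$ and the cube has $2^d=h$ points,
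\[
\Ex\,r(B(b'))\le\Ex\,r(L)+\Ex\,|B(b')\setminus\cl(L)|\le(1+48\log q)\,\Ex\,r(P).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:values} and~\ref{lem:ineq} together give the main result.

\begin{theorem}\label{thm:approx}
There is a constant $c>0$ with the following property. For every sufficiently large $n$, there is a monotone GS function $v$ on $n$ items, with $v(\emptyset)=0$, that no matroid rank sum approximates within a factor smaller than $c\log n/(\log\log n)^5$.
\end{theorem}
\begin{proof}
The function of Section~\ref{sec:function} has $2^{d^22^d}$ items and is GS by Lemma~\ref{lem:group}. Take the largest $d$ for which this number is at most $n$, and pad with dummy items. Suppose that a matroid rank sum $g$ satisfies $g\le v\le\rho g$. The inequality of Lemma~\ref{lem:ineq} is linear in $r$, so it holds for $g$. Therefore
\[
2^{d-1}N\le\rho\,\Ex\,g(B(b))\le\rho\,(1+48\log q)\,\Ex\,g(P)\le\rho\,(1+48\log q)\binom{d+2}{2}N .
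\]
As $\log q=O(d)$, we get $\rho=\Omega(2^d/d^3)$. Finally, $\log n=O(d^22^d)$ and $d\le\log\log n$.
\end{proof}

Weighted matroid rank functions are matroid rank sums \cite{Shioura}, so the bound also applies to their positive combinations. By Section~\ref{sec:prelim}, it applies as well to monotone affine transformations of such combinations that vanish on $\emptyset$.

For this particular $v$, the analysis is tight up to powers of $\log\log n$. The function $r(S)=\min_{T\subseteq S}[v(T)+|S\setminus T|]$ is a matroid rank function \cite{Schrijver}. It satisfies $r\le v\le Nr$, and $N\le\log n$.

\section{Sums, convolutions and endowments do not suffice}\label{sec:construct}

We now turn to exact constructions. We define a configuration of values on triples of items, called a pattern. We then show that the output of an operation contains a pattern only if one of its inputs does. Throughout this section $H\ge4$ and $R=\Z/2^H$, and $v_H$ is the group valuation whose items are all the elements of $R^3$.

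\subsection{Patterns}

Any three of the vectors $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$ form a basis modulo $2$. A \emph{point} is a vector of $R^3$ congruent to one of these four modulo $2$. Vectors that differ by an odd factor count as the same point, and we fix a representative of each. The set $E$ of points splits into four \emph{clusters} according to the residue modulo $2$.

The \emph{depth} of a triple of points is the valuation of its determinant. A triple is \emph{spread} if it meets three clusters, and then its depth is $0$. Among the triples that meet at least two clusters, those of depth less than $H$ are \emph{regular}, and those of depth $H$ are \emph{degenerate}.

If $pcd$ is spread, then every other point $a$ in the cluster of $p$ can be written as
\begin{equation}\label{eq:coords}
a=p+\beta c+\gamma d,\qquad\text{with}\quad\dep(pac)=\val\gamma,\quad\dep(pad)=\val\beta .
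\end{equation}
Here $\beta$ and $\gamma$ are even and not both zero, so at least one of $pac$ and $pad$ is regular. In particular, every pair of points lies in a regular triple.

Let $\varphi$ be a real function on the triples of $E$. For distinct points $p,a,b,c,d$, the \emph{relation with apex $p$ on $a,b,c,d$} consists of the three terms
\[
\varphi(pab)+\varphi(pcd),\qquad\varphi(pac)+\varphi(pbd),\qquad\varphi(pad)+\varphi(pbc).
\]
We call $\varphi$ \emph{valuated} if every relation has at least two minimal terms. An additive function contributes the same amount to all three terms.

\begin{definition}
A valuated function $\varphi$ is a \emph{pattern} if there are $\lambda>0$ and an additive function $\ell$ such that
\[
\varphi-\ell=\lambda\cdot\dep\ \text{ on regular triples},\qquad\varphi-\ell\ge\lambda H\ \text{ on degenerate triples}.
\]
A GS function $u$ \emph{contains a pattern} if, after adding dummy items, we can identify $E$ with a set of items and choose a set $W$ of other items so that $S\mapsto-u(W\cup S)$ is a pattern.
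\end{definition}

By \eqref{eq:three}, the function $S\mapsto-u(W\cup S)$ is always valuated. The valuation $v_H$ contains a pattern, with $W=\emptyset$. To see this, take a triple $S$ with two points in different clusters and complete these two points to a basis. This shows that $v_H(S)=3H-\dep(S)$.

The following quantity detects $\lambda$. Fix points $p,c,d,e$ from the four clusters. For $1\le m<H$, put $a_m=p+2^md$ and
\[
X_m(\psi)=\psi(cpa_m)+\psi(cde)-\psi(cpd)-\psi(ca_me).
\]
If $\psi$ equals $\lambda\cdot\dep$ plus an additive function on the regular triples, then $X_m(\psi)=\lambda m$.

\begin{lemma}\label{lem:base}
A GS function $u$ contains no pattern in either of the following cases:
\begin{itemize}
\item all $\Delta^S_{ij}(u)$ lie in $\{0,1\}$;
\item the $\Delta^S_{ij}(u)$ take at most $C$ distinct values, and $H\ge(C+1)^4+2$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\varphi(S)=-u(W\cup S)$ we have $X_m(\varphi)=\Delta_{pa_m}+\Delta_{de}-\Delta_{pd}-\Delta_{a_me}$, with all terms taken at $W+c$. Dummy items contribute only the value $0$. So $X_m(\varphi)$ takes at most two positive values in the first case, and at most $(C+1)^4$ values in the second. A pattern needs $H-1$ distinct positive values.
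\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
Let $\varphi$ be a pattern and let $\psi$ be a real function on triples. Suppose that whenever a relation has exactly two minimal terms for $\varphi$, these two terms are equal for $\psi$. Then, on the regular triples, $\psi$ is a real multiple of $\dep$ plus an additive function.
\end{lemma}
\begin{proof}
We may assume that the additive part of $\varphi$ is zero, and we may subtract additive functions from $\psi$.

\emph{Step 1: spread triples.} Let $p\ne a$ be in the same cluster, and let $pcd$ and $pce$ be distinct spread triples. In the relation with apex $c$ on $p,a,d,e$, the term $\varphi(cpa)+\varphi(cde)$ is positive and the other two are zero. Hence
\[
\psi(acd)-\psi(pcd)=\psi(ace)-\psi(pce).
\]
Changing one point at a time, we see that this difference does not depend on the pair that completes $p$ to a spread triple. So after subtracting an additive function, the value of $\psi$ on a spread triple depends only on the clusters it meets. These four values are matched by an additive function that is constant on each cluster. We may therefore assume that $\psi=0$ on spread triples.

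\emph{Step 2: the other regular triples.} Let $pcd$ be spread. Let $a\ne a'$ be in the cluster of $p$, with $\dep(pac)=\dep(pa'c)=m<H$. In the coordinates \eqref{eq:coords}, $\dep(aa'c)=\val(\gamma-\gamma')>m$. So in the relation with apex $c$ on $p,a,a',d$, two terms equal $\lambda m$ and the third is larger. Hence $\psi(pac)=\psi(pa'c)$. Denote this common value by $\sigma_m(p,c)$.

\emph{Step 3: comparing depths.} Let $pcd$ be spread, and let $i,j\ge1$ with $i+j<H$. Put $c'=c+2^jd$ and $a=p+2^ic'$. The triples $pac$, $pad$, $pcc'$, $pac'$ have depths $i+j$, $i$, $j$, $H$. The relation with apex $p$ on $a,c,c',d$ therefore gives
\begin{equation}\label{eq:mult}
\sigma_{i+j}(p,c)=\sigma_i(p,d)+\sigma_j(c,p).
\end{equation}
Take $j=1$ and $i\le H-2$. Then $\sigma_i(p,\cdot)$ is constant on the two clusters that contain neither $p$ nor $c$. Varying $c$ shows that $\sigma_i(p,\cdot)$ is a constant, which we call $\sigma_i(p)$.

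Since $H\ge4$, equation \eqref{eq:mult} gives $\sigma_2(p)=\sigma_1(p)+\sigma_1(c)$ whenever $p$ and $c$ lie in different clusters. So $\sigma_1$ is constant on the complement of each cluster, and hence equals one number $\lambda'$ everywhere. By \eqref{eq:mult} and induction, $\sigma_m=\lambda'm$ for all $m<H$.
\end{proof}

\begin{lemma}\label{lem:boolean}
If $\psi$ in Lemma~\ref{lem:rigid} takes values in $\{0,1\}$, then on the regular triples it is constant, or it equals $\one[x\in S]$ or $\one[x\notin S]$ for some point $x$.
\end{lemma}
\begin{proof}
The numbers $X_m(\psi)=\lambda'm$ for $m=1,2,3$ are integers of absolute value at most $2$. So $\lambda'=0$, and $\psi$ is additive on regular triples. Any two points are completed to spread triples by a common pair, so their weights differ by $0$ or $\pm1$. Hence $\psi(S)=|S\cap X|-j$ for some set $X\subseteq E$ and some integer $j$.

Recall that every pair lies in a regular triple. If $j\le0$, this forces $|X|\le1$. If $j\ge2$, it forces $|E\setminus X|\le1$. In both cases $\psi$ has the stated form.

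If $j=1$, then no regular triple lies inside $X$ or inside its complement. So any four points from the four clusters include exactly two points of $X$. It follows that $X$ is the union of two clusters. But two clusters contain a triple of depth $1$, a contradiction.
\end{proof}

\subsection{Sums do not create patterns}

\begin{lemma}\label{lem:sum}
If $u$, $w$ and $u+w$ are GS and $u+w$ contains a pattern, then so does $u$ or $w$.
\end{lemma}
\begin{proof}
The pattern is a sum $\varphi=\varphi_1+\varphi_2$ of valuated functions that come from $u$ and $w$. In any relation, $\varphi_1$ and $\varphi_2$ each have at least two minimal terms, so they have one in common. It follows that \emph{every term that is minimal for $\varphi$ is minimal for both $\varphi_1$ and $\varphi_2$}.

In particular, Lemma~\ref{lem:rigid} applies to $\varphi_1$. After subtracting additive functions, we may assume that $\varphi$ has additive part zero and that $\varphi_i=\lambda_i\cdot\dep$ on regular triples, with $\lambda_1+\lambda_2=\lambda$. Say $\lambda_1>0$. We must check that $\varphi_1\ge\lambda_1H$ on degenerate triples.

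Let $pac$ be degenerate, with $p$ and $a$ in the same cluster, and let $pcd$ be spread. By \eqref{eq:coords}, $a=p+\beta c$, where $j=\val\beta$ satisfies $1\le j<H$. Put $c'=c+2^{H-j}d$. Then $pac'$ is also degenerate, while $pad$ and $pcc'$ have depths $j$ and $H-j$. The terms of the relation with apex $p$ on $a,c,c',d$ are
\[
\varphi(pac)\ge\lambda H,\qquad\varphi(pac')\ge\lambda H,\qquad\varphi(pad)+\varphi(pcc')=\lambda H .
\]
The last term is minimal for $\varphi$, and hence for $\varphi_1$. Therefore $\varphi_1(pac)\ge\lambda_1j+\lambda_1(H-j)=\lambda_1H$.
\end{proof}

\subsection{Convolutions do not create patterns}

We break convolution into smaller steps. \emph{Gluing} two items $y$ and $z$ of $u$ produces the function
\[
S\mapsto\max\big(u(S+y),\,u(S+z)\big)
\]
on the remaining items. Gluing preserves GS. Indeed, convolve $u$ with the GS function
\[
S\mapsto-M\,\big||S\cap\{y,z\}|-1\big|-M\,|S\setminus\{y,z\}|
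\]
for large $M$, and evaluate the result at $S+y+z$.

Conversely, convolution is a sequence of gluings. Place $u$ and $w$ on disjoint copies $\{i'\}$ and $\{i''\}$ of the items. For each item $i$, add the function $X\mapsto-M\big||X|-2\big|$ on three further items $i,i_1,i_2$. Up to scaling and an affine transformation, this is the rank function of the uniform matroid of rank $2$. A sum of GS functions on disjoint sets of items is GS. Now glue $i'$ with $i_1$ and $i''$ with $i_2$, for every $i$. The result is
\[
S\mapsto\max_{T',T''}\Big[u(T')+w(T'')-M\sum_i\big|\one[i\in S]-\one[i\in T']-\one[i\in T'']\big|\Big],
\]
which equals $u*w$ when $M$ is large.

\begin{lemma}\label{lem:glue}
If gluing two items of a GS function $u$ gives a function that contains a pattern, then $u$ contains a pattern.
\end{lemma}
\begin{proof}
Let $y,z$ be the glued items and write $U(X)=-u(W\cup X)$. The pattern is $\varphi=\min(\varphi_1,\varphi_2)$, where $\varphi_1(S)=U(S+y)$ and $\varphi_2(S)=U(S+z)$.

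Charging a price $t$ for $y$ before gluing shows that $\varphi^t=\min(\varphi_1+t,\varphi_2)$ is valuated for every real $t$. When $|t|$ is small, a term that is not minimal for $\varphi$ is not minimal for $\varphi^t$. So $\varphi^t-\varphi$ satisfies the hypothesis of Lemma~\ref{lem:rigid}. For small $t>0$ and small $t<0$, the function $(\varphi^t-\varphi)/t$ equals, respectively,
\[
\chi_+=\one[\varphi_1<\varphi_2]\qquad\text{and}\qquad\chi_-=\one[\varphi_1\le\varphi_2].
\]
Thus Lemma~\ref{lem:boolean} applies to both of them.

If $\chi_-=1$ on all regular triples, then $\varphi_1=\varphi$ on these triples and $\varphi_1\ge\varphi$ elsewhere, so $\varphi_1$ is a pattern. Likewise, if $\chi_+=0$ on all regular triples, then $\varphi_2$ is a pattern.

Otherwise neither function is constant on the regular triples, because $\chi_+\le\chi_-$. Among the functions $\one[x\in S]$ and $\one[x\notin S]$, none dominates another on the regular triples, so $\chi_+=\chi_-$ there. After possibly exchanging $y$ and $z$, there is a point $x$ such that every regular triple $S$ satisfies
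\begin{equation}\label{eq:dictator}
\varphi_1(S)<\varphi_2(S)\ \text{ if }x\in S,\qquad\varphi_2(S)<\varphi_1(S)\ \text{ if }x\notin S .
\end{equation}
We add $z$ to $W$ and let $y$ play the role of $x$. This gives the valuated function
\[
\varphi'(S)=U(S+z)\ \text{ for }x\notin S,\qquad\varphi'(Q+x)=U(Q+y+z)\ \text{ for pairs }Q\not\ni x .
\]
We claim that $\varphi'$ is a pattern. On triples that avoid $x$, we have $\varphi'=\varphi_2\ge\varphi$, with equality on the regular ones.

Next, let $T=Q+t$ be a regular triple that avoids $x$. Apply \eqref{eq:three} to the set $W\cup Q$ and the items $t,x,y,z$. The minimum of
\[
U(T+x)+\varphi'(Q+x),\qquad\varphi_1(T)+\varphi_2(Q+x),\qquad\varphi_2(T)+\varphi_1(Q+x)
\]
is attained at least twice. The last two terms are at least $\varphi(T)+\varphi(Q+x)$. If $Q+x$ is regular, then by \eqref{eq:dictator} the third term equals this bound and the second exceeds it. Writing $\kappa(T)=\varphi(T)-U(T+x)$, we conclude that
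\begin{equation}\label{eq:kappa}
\varphi'(Q+x)-\varphi(Q+x)\ge\kappa(T),\qquad\text{with equality if $Q+x$ is regular.}
\end{equation}

Call a pair $Q$ \emph{outer} if $Q+x$ is spread. By \eqref{eq:kappa}, two regular triples that avoid $x$ and share an outer pair have the same value of $\kappa$. The spread triples outside the cluster of $x$ are connected by changing one point at a time, and every outer pair lies in one of them. So $\kappa$ takes a single value $\kappa_0$ on all regular triples that avoid $x$ and contain an outer pair.

Finally, suppose that $Q+x$ meets at least two clusters. Then $Q$ extends to a regular triple of this kind. If $Q$ meets two clusters, add a point from a cluster that $Q+x$ does not meet. If $Q$ lies in one cluster, then by \eqref{eq:coords} a point from one of the two clusters that $Q+x$ does not meet will do.

Hence $\varphi'\ge\varphi+\kappa_0\one[x\in S]$ on degenerate triples, with equality on regular triples. So $\varphi'$ is a pattern.
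\end{proof}

\subsection{Positive combinations}

To handle an arbitrary positive combination at the end of a construction, we show that $v_H$ spans an extreme ray of the submodular cone.

\begin{lemma}\label{lem:extreme}
If $v_H$ is a sum of submodular functions, then each summand is an affine transformation of a multiple of $v_H$.
\end{lemma}
\begin{proof}
Write $v=v_H$ and $\Gamma=R^3$, and let $u$ be a summand. Then $\Delta^S_{ij}(u)=0$ whenever $\Delta^S_{ij}(v)=0$. Consequently, for $S\subseteq S'\not\ni x$,
\begin{equation}\label{eq:transfer}
v(x\mid S)=v(x\mid S')\quad\Longrightarrow\quad u(x\mid S)=u(x\mid S').
\end{equation}
Normalize $u$ so that $u(\emptyset)=0$ and $u(x\mid\Gamma\setminus\{x\})=0$ for all $x$. By \eqref{eq:transfer}, we then have $u(S)=u(\langle S\rangle)$.

A \emph{step} is a pair $(K,x)$, where $K$ is a subgroup, $x\notin K$ and $2x\in K$. Every step has $v(x\mid K)=1$, and every subgroup is reached from $\{0\}$ by steps. So it suffices to show that $u(x\mid K)$ is the same for all steps.

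Given a step, choose a character $\xi:\Gamma\to\R/\Z$ with $\xi(K)=0$ and $\xi(x)=1/2$. By \eqref{eq:transfer},
\[
u(x\mid K)=u(x\mid\ker\xi)=u\big(\xi^{-1}\{0,\tfrac12\}\big)-u(\ker\xi).
\]
The right side depends only on $\xi$; call it $c(\xi)$. If two nonzero characters generate cyclic groups that intersect trivially, then they both take the value $1/2$ at some $x$. The step $(\langle2x\rangle,x)$ shows that $c$ agrees on them. There are seven characters of order $2$, and a cyclic group contains at most one. So any two nonzero characters can be compared with a common third one, and $c$ is constant.
\end{proof}

We can now answer the second question.

\begin{theorem}\label{thm:construct}
The GS function $v_4$, on $4096$ items, is not a positive linear combination of functions constructible from matroid rank functions.

More generally, let $C\ge2$ and $H\ge(C+1)^4+2$. Then $v_H$ is not a positive linear combination of functions constructible from the GS functions whose second derivatives take at most $C$ distinct values.
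\end{theorem}
\begin{proof}
Call a GS function \emph{clean} if neither it nor its complementation contains a pattern. Complementation does not change the set of values of the second derivatives. So by Lemma~\ref{lem:base}, matroid rank functions and all functions in the base class are clean.

Directly from the definition, cleanness is preserved by the elementary operations, restriction, endowment and complementation. Here we use that complementation exchanges restriction and endowment, up to a constant. Sums and gluings commute with complementation, so they preserve cleanness by Lemmas~\ref{lem:sum} and~\ref{lem:glue}. Convolution is composed of these operations and a matroid rank function, so it preserves cleanness too. Hence every constructible function is clean.

Suppose that $v_H$ is a positive combination of constructible functions. By Lemma~\ref{lem:extreme}, one of them is an affine transformation of a positive multiple of $v_H$. That function contains a pattern, which is a contradiction.
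\end{proof}

The second statement covers, for example, a base class consisting of all matroid rank functions, all GS functions on at most a fixed number of items, and all integer-valued GS functions whose marginals are bounded by a fixed constant.

\section{Conclusion}\label{sec:conclusion}

Matroid rank sums do not approximate gross substitutes within any constant factor. Nor do sums, convolutions and endowments together construct all gross substitutes, from matroids or from any base class with boundedly many distinct second derivatives.

The optimal approximation factor remains open. Every monotone submodular function that vanishes on $\emptyset$ is approximated within $O(\sqrt n\log n)$ by the square root of a nonnegative additive function $p$ \cite{GHIM}. This square root is a matroid rank sum, because it is a positive mixture of the coverage functions $1-e^{-tp(S)}$. So the answer lies between $(\log n)^{1-o(1)}$ and $O(\sqrt n\log n)$, and a superlogarithmic lower bound would need a different example from ours.

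We also do not know whether the constructible functions approximate GS within a constant factor. Finally, Theorem~\ref{thm:construct} concerns the operations of Section~\ref{sec:questions} and their compositions. Some new operation might still generate GS, but it would have to be able to create a pattern.

\end{document}
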